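# Debye screening for the stationary Vlasov–Poisson equation: uniqueness, non-uniqueness and a sharp decay threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stationary states of an infinite plasma around a point charge. We construct an exponentially screened state for charges of either sign, without the Penrose condition, and determine the size of its effective charge. We then treat arbitrary stationary states, with no ansatz on the distribution function. A one-sided algebraic bound on the field forces exponential screening at exactly the Debye rate. For radial potentials, charge neutrality suffices, and this threshold is sharp. For a repulsive charge, the screened state is unique among states whose field has a small attractive part, with no symmetry assumed. Unconditional uniqueness fails for every value of the charge.

## 1. Introduction

We consider, on $\mathbb R^3\times\mathbb R^3$,

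$$
\begin{gathered}
v\cdot\nabla_xf-\nabla Q\cdot\nabla_vf=0,\qquad -\Delta Q=\rho-1+\theta\delta_0,\qquad \rho=\int f\,dv,\\
\lim_{|x|\to\infty}f(x,v)=f_0(v)=F(|v|^2/2).
\end{gathered}\tag{1}
$$

The charge is repulsive if $\theta>0$. We write $H=|v|^2/2+Q(x)$, $r=|x|$, $\langle x\rangle=1+|x|$ and $\partial_r=\frac{x}{|x|}\cdot\nabla$.

### Known results

Arroyo-Rabasa and Winter [1] assume $\theta>0$, $F\in C^1$, $|F|+|F'|\le C/(1+E^2)$ and the Penrose condition $F'<0$. They construct a radial solution $f=F(H)$ with a positive, exponentially decaying potential. They prove uniqueness only for radial solutions of this form. They leave open whether (1) has other solutions, possibly non-radial, particularly for large $\theta$.

Winter [2] also assumes $F'<0$, with faster decay of $F$. He proves existence with $Q\in W^{1,1}\cap L^2$ when $\theta\delta_0$ is replaced by any finite measure. He proves non-uniqueness when the total charge is attractive, by varying $F$ at negative energies. He does not prove exponential screening.

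Both papers treat only solutions that are functions of $H$. Without a point charge, one-dimensional states with trapped particles go back to Bernstein, Greene and Kruskal [3]; see [4] for a rigorous treatment. Ng and Bhattacharjee [5] introduced dependence on angular momentum to obtain three-dimensional modes. Their examples also modify the particles arriving from infinity.

### New results

We assume only that

$$F\ge0\text{ is continuous on }[0,\infty),\qquad F(E)\to0\text{ as }E\to\infty,\qquad \int f_0\,dv=1 .$$

Extend $F$ by $F(E)=F(0)(1+E)_+$ for $E<0$. The inverse Debye length $\kappa>0$ is defined by

$$\kappa^2=\int |v|^{-2}f_0(v)\,dv .$$

For a Maxwellian, $\kappa^{-2}$ is the temperature.

**Definition.** A *stationary state* is a distributional solution $(f,Q)$ of (1), with $Q\in W^{1,1}_{\rm loc}$, such that:

- $f\ge0$ is bounded and continuous, and $f(x,\cdot)\in L^1$ for every $x$;
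- $\rho\in L^4_{\rm loc}(\mathbb R^3)\cap L^\infty_{\rm loc}(\mathbb R^3\setminus\{0\})$, and $Q\to0$ at infinity;
- the limit in (1) holds for every $v$, and uniformly on compact subsets of $\{v\ne0\}$.

The state is *Debye screened* if, for some $A\in C(S^2)$ and as $r\to\infty$,

$$Q(x)=\big(A(x/r)+o(1)\big)\frac{e^{-\kappa r}}{4\pi r},\qquad |\nabla Q|+|\rho-1|=O\Big(\frac{e^{-\kappa r}}r\Big).$$

Every stationary state is a weak solution in the sense of [1], and the solution constructed in [1] is a stationary state.

**Theorem 1 (existence and effective charge).** For every $\theta\in\mathbb R$ there is a radial, Debye screened state $f_*=F(|v|^2/2+Q_*)$. Its amplitude $A$ is a constant $\theta_{\rm eff}$ with the sign of $\theta$. If $\theta>0$, then $Q_*$ is decreasing and

$$0<Q_*\le C_\theta\, e^{-\kappa r}/r,\qquad 0\le1-\rho_*\le C_\theta\, e^{-\kappa r}.$$

Put $R_\theta=(3\theta/4\pi)^{1/3}$. Then $\theta_{\rm eff}\asymp\theta$ for $0<\theta\le1$, and $\log\theta_{\rm eff}\sim\kappa R_\theta$ as $\theta\to\infty$. If $\int|v|f_0\,dv<\infty$, then

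$$\theta_{\rm eff}\asymp R_\theta\, e^{\kappa R_\theta}\qquad(\theta\ge1).$$

The constants in $\asymp$ depend only on $F$.

In particular, the constant in the bound $Q\le C\theta e^{-\kappa r}/r$ of [1] must depend on $\theta$ when $\theta$ is large. The convexity argument used there to compare different charges applies only to $\theta\le1$.

**Theorem 2 (screening is automatic).** Let $\theta\in\mathbb R$. A stationary state is Debye screened if

$$\limsup_{|x|\to\infty}|x|^p\,\partial_rQ(x)\le0,$$

where $p=3$ in general, and $p=2$ if $Q$ is radial. It is enough that the equations and the conditions of the Definition hold outside some ball.

By Gauss's law, *a state with radial potential is therefore Debye screened if and only if it is neutral*, that is, $\int_{B_r}(1-\rho)\,dx\to\theta$.

**Theorem 3 (uniqueness).** Let $\theta>0$ and $M\ge\sup F$. There is $\delta=\delta(F,\theta,M)>0$ such that a stationary state with $f\le M$ equals $(f_*,Q_*)$ in each of the following cases:

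- (a) $\partial_rQ\le\delta\langle x\rangle^{-3}$ for all $x\neq0$;
- (b) $Q$ is radial and $\partial_rQ\le\delta\langle x\rangle^{-2}$ for all $x\ne0$;
- (c) $Q$ is radial and $Q\ge0$.

Moreover, every stationary state with radial potential satisfies $Q\le Q_*$.

Case (a) assumes no symmetry, no smallness of $\theta$, and no closeness to $f_*$.

**Theorem 4 (non-uniqueness and failure of screening).** Let $\theta\in\mathbb R$. Let $k=1$, or let $k=2$ and $F(0)>0$. There are $K,C>0$ with the following property. For every large $R$ and every $n\in\{1,2,\dots,\infty\}$ there is a stationary state with radial $Q$ and $f\le2\sup F$ such that

$$
\begin{gathered}
|Q-Q_*|+|\nabla(Q-Q_*)|\le C(R+r)^{-k},\\
Q(2^jR)=-K(2^jR)^{-k}\qquad(0\le j<n).
\end{gathered}\tag{2}
$$

For finite $n$ these states are Debye screened, and they have uncountably many distinct potentials. For $n=\infty$ they are not Debye screened. In every case $f$ can be chosen either rotation invariant or not.

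Theorems 3 and 4 answer the uniqueness question of [1]. Other solutions exist for every $\theta>0$, however small, but none has a nonnegative radial potential.

Suppose $F(0)>0$, as it is under the hypotheses of [1]. Then the case $k=2$ shows that the radial results are sharp:

- In Theorem 2 with $p=2$, "$\le0$" cannot be replaced by "$<\infty$".
- In Theorem 3(b), $\delta$ cannot be large and the exponent $2$ cannot be lowered. Indeed, our states satisfy $\partial_rQ\le CR^{p-2}\langle x\rangle^{-p}$ for $0\le p\le2$.
- In Theorem 3(c), $Q\ge0$ cannot be replaced by $Q\ge-\eta$ for any $\eta>0$.

We do not know whether the exponent $3$ is optimal without symmetry, or whether (1) has solutions with non-radial potential.

## 2. Preliminaries and proof of Theorem 1

The scaling $(f,Q,\theta)\mapsto(a^3f(ax,av),\,a^{-2}Q(ax),\,a^{-3}\theta)$ multiplies $\kappa$ by $a$. **From now on $\kappa=1$.** The extended $F$ is continuous, nonnegative and integrable, and its support is bounded below. Put $\Phi_a=e^{-ar}/(4\pi r)$ for $a\ge0$.

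We use standard elliptic regularity [6] and the following two facts.

- *Comparison.* Let $c\ge0$ be bounded and let $u\in H^1_{\rm loc}$ be continuous. If $-\Delta u+cu\le0$ in an open set, and $\limsup u\le0$ at its boundary and at infinity, then $u\le0$ there.
- *Gradient estimate.* $|\nabla u(x)|\le C\sup_{B_1(x)}(|u|+|\Delta u|)$.

Define

$$g(y)=\int F(y+|v|^2/2)\,dv=4\pi\sqrt2\int_y^\infty F(E)\sqrt{E-y}\,dE,\qquad G=1-g .$$

Then

$$G'(y)=2\pi\sqrt2\int_y^\infty F(E)(E-y)^{-1/2}dE\ \ge0 .$$

This derivative is bounded because $F\in L^1\cap L^\infty$. It is Hölder continuous of order $1/2$, because the kernels for $y$ and $y'$ differ by $4|y-y'|^{1/2}$ in $L^1$. Also $G(0)=0$ and $G'(0)=\kappa^2=1$. Hence there are $c_0,\Lambda>0$ such that $0\le G'\le\Lambda^2$ on $\mathbb R$, and

$$G(y)/y\ge c_0^2,\qquad |G(y)-y|\le C|y|^{3/2}\qquad(0<|y|\le1).\tag{3}$$

Finally, $g(y)\le C(1+|y|)^{1/2}$, and $g(y)\to0$ as $y\to+\infty$.

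For any $Q\in W^{1,1}_{\rm loc}$, the function $F(H)$ solves the Vlasov equation in distributions. This is the chain rule for $F\in C_c^1$, and follows in general by uniform approximation.

**Existence.** For $\theta=0$ take $Q_*=0$. Otherwise consider the order-preserving map

$$Q\mapsto\theta\Phi_\Lambda+\Phi_\Lambda*(\Lambda^2Q-G(Q)).$$

Since $\Phi_0=\Phi_\Lambda+\Lambda^2\Phi_\Lambda*\Phi_0$, it preserves the set of functions lying between $0$ and $\theta\Phi_0$. Its iterates starting from $0$ converge monotonically to a radial fixed point $Q_*$ between $\theta\Phi_\Lambda$ and $\theta\Phi_0$. Thus

$$-\Delta Q_*+G(Q_*)=\theta\delta_0 .$$

The function $f_*=F(|v|^2/2+Q_*)$ extends continuously by $0$ to $x=0$ and tends uniformly to $f_0$ at infinity. Its density is $g(Q_*)\le C(1+r^{-1/2})$. So it is a stationary state.

**Decay.** The function $y=r|Q_*|$ is positive and bounded, and $y''=cy$ with $c=G(Q_*)/Q_*\ge0$. It is therefore convex and nonincreasing. So $|Q_*|$ decreases strictly from $\infty$ to $0$. Define $r_1$ by $|Q_*(r_1)|=1$.

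On $[r_1,\infty)$, the function $b=-y'/y\ge0$ satisfies $b'=b^2-c$, with $c_0^2\le c\le\Lambda^2$. Since $b$ neither blows up nor becomes negative, $c_0\le b\le\Lambda$. By (3),

$$|Q_*|\le e^{-c_0(r-r_1)},\qquad |c-1|\le Ce^{-c_0(r-r_1)/2}.$$

The bounded solution of $(b-1)'=(b+1)(b-1)-(c-1)$ is

$$b(r)-1=\int_r^\infty e^{-\int_r^s(b+1)}(c(s)-1)\,ds .$$

Hence $\int_{r_1}^\infty|b-1|\,dr\le C$, with $C$ depending only on $F$. Since $(\log(e^ry))'=1-b$, the function $e^ry$ has a positive limit, and

$$|\theta_{\rm eff}|\asymp r_1e^{r_1}.\tag{4}$$

The remaining pointwise bounds follow from $Q_*'=-(b+1/r)Q_*$, $1-\rho_*=G(Q_*)$ and $|Q_*|\le|\theta|\Phi_0$.

**Dependence on $\theta>0$.** From $\theta\Phi_\Lambda\le Q_*\le\theta\Phi_0$ we get $r_1\asymp\theta$ for bounded $\theta$, and $r_1\to\infty$ as $\theta\to\infty$. Gauss's law gives $\theta=\int G(Q_*)\,dx$, so

$$\frac{4\pi}3(R_\theta^3-r_1^3)=\int_{r>r_1}G(Q_*)\,dx-\int_{r<r_1}g(Q_*)\,dx .$$

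For $\theta\ge1$ the first integral is $O(r_1^2)$. For $r<r_1$ we have $Q_*''\ge\Delta Q_*\ge G(1)$, and hence $Q_*\ge G(1)(r_1-r)^2/2$. The second integral is therefore at most

$$4\pi r_1^2\int_0^{r_1}g\big(G(1)s^2/2\big)\,ds=o(r_1^3).$$

Thus $r_1\sim R_\theta$. Polar coordinates in $\mathbb R^4$ give $\int_0^\infty g(s^2/2)\,ds=\frac\pi4\int|v|f_0\,dv$. If this is finite, the second integral is also $O(r_1^2)$, and $r_1=R_\theta+O(1)$. Now (4) completes the proof. ∎

## 3. The volume of trapped orbits

Let $(f,Q)$ be a stationary state in $\Omega=\{|x|>r_0\}$, where $r_0\ge0$, and suppose $f,F\le M$.

Since $\Delta Q\in L^\infty_{\rm loc}(\Omega)$, the field $\nabla Q$ is locally log-Lipschitz and lies in $W^{1,2}_{\rm loc}(\Omega)$. By Osgood's criterion, the system $\dot X=V$, $\dot V=-\nabla Q(X)$ has a unique continuous local flow in $\Omega\times\mathbb R^3$. The flow conserves $H$. It also preserves Lebesgue measure, as a locally uniform limit of smooth Hamiltonian flows.

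The function $f$ is constant on orbits. Indeed, by the commutator lemma of DiPerna and Lions [7, Lemma II.1], its mollifications satisfy

$$(v\cdot\nabla_x-\nabla Q\cdot\nabla_v)f_\epsilon\to0\quad\text{in }L^1_{\rm loc}.$$

Integrating along the measure-preserving flow gives the claim almost everywhere, and continuity gives it everywhere.

Call $(x,v)$ *trapped* if $X$ is bounded on the maximal orbit through $(x,v)$. Set

$$\tau(x)=|\{v:(x,v)\text{ is trapped}\}|,\qquad e=\rho-g(Q).$$

On an orbit that is not trapped, there are times along which $|X|\to\infty$ and $|V|^2/2\to H$. Thus $H\ge0$, and if $H>0$ the boundary condition gives $f=F(H)$. For fixed $x$, the set $\{v:H=0\}$ is null. Therefore

$$f=F(H)\ \text{ for a.e. untrapped }v,\qquad -\Delta Q+G(Q)=e,\qquad |e|\le M\tau\quad\text{in }\Omega.\tag{5}$$

Define

$$m(x)=\sup_{|y|\ge|x|}Q(y)-Q(x)\ge0,\qquad D_p(r)=\sup_{|y|\ge r}\langle y\rangle^p(\partial_rQ(y))_+ .$$

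**Lemma 5.** For $x\in\Omega$,

$$\tau(x)\le C\big(m(x)+D_3(r)\langle x\rangle^{-2}\big)^{3/2}.\tag{6}$$

If $Q$ is radial, then

$$\tau(x)\le Cm(x)^{1/2}\,\Gamma(r),\qquad \Gamma(r):=\sup_{s>r}\frac{(Q(s)-Q(r))_+}{1-r/s}\le\frac{D_2(r)}{\langle x\rangle}.\tag{7}$$

*Proof.* Reversing time if necessary, assume $x\cdot v\ge0$. As long as $|X|\ge r$, conservation of energy gives

$$\frac{d^2}{dt^2}\frac{|X|^2}2=|V|^2-X\cdot\nabla Q(X)\ge|v|^2-2m(x)-D_3(r)\langle x\rangle^{-2}.$$

If the right side is positive, $|X|$ increases to infinity. This proves (6).

Now let $Q$ be radial. Split $v$ into its radial component $v_r$ and tangential part $v_\perp$. Discarding a null set, assume $v_r>0$. By conservation of energy and angular momentum, the squared radial velocity at radius $s$ is

$$v_r^2+|v_\perp|^2(1-r^2/s^2)-2(Q(s)-Q(r)).$$

For a trapped orbit this vanishes at some $s>r$. Hence $v_r^2\le2m(x)$ and $|v_\perp|^2\le2\Gamma(r)$, which gives the bound on $\tau$. The bound on $\Gamma$ follows from

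$$Q(s)-Q(r)\le D_2(r)\frac{s-r}{(1+r)(1+s)}.\qquad∎$$

In particular,

$$
\begin{aligned}
\tau&\le Cm^{3/2}+CD_3^{3/2}\langle x\rangle^{-3},\\
\tau&\le\eta m+C_\eta D_2^2\langle x\rangle^{-2}\quad\text{for every }\eta>0,\text{ if }Q\text{ is radial}.
\end{aligned}\tag{8}
$$

Both bounds are superlinear in $D_p$ and reproduce the weight $\langle x\rangle^{-p}$. The next two proofs rest on this.

## 4. Proof of Theorem 2

Let $a(r)=\sup_{|y|\ge r}|Q(y)|$. Then $m\le2a$, and by hypothesis $a(r)\to0$ and $D_p(r)\to0$.

Take a smooth cutoff $\chi$ equal to $0$ for $r\le r_0+1$ and to $1$ on $\Omega'=\{r\ge r_0+2\}$. Put $S=(1-\Delta)(\chi Q)$. On $\Omega'$ we have $S=e+Q-G(Q)$. By (3), (5) and (8), $S$ is bounded and

$$|S(x)|=o(1)\,\big(a(r)+D_p(r)\langle x\rangle^{-p}\big)\qquad(r\to\infty).$$

Since $\chi Q$ is bounded, $\chi Q=\Phi_1*S$. Thus $|Q|+|\nabla Q|\le\mathcal K*|S|$ on $\Omega'$, where $\mathcal K=\Phi_1+|\nabla\Phi_1|$.

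Set

$$C_0=\int\mathcal K(y)\langle y\rangle^3e^{4|y|/5}dy,\qquad \eta=\frac1{4C_0},\qquad w_0=\langle x\rangle^{-p}e^{-4r/5}.$$

For some $C_1$ we have

$$|S|\le C_1w_0+\eta\,\mathbf 1_{\Omega'}\big(a+D_p\langle x\rangle^{-p}\big).$$

We use two families of weights $w\ge w_0$, with a parameter $\nu>0$. Both are radially nonincreasing and satisfy $w(x-y)\le\langle y\rangle^3e^{4|y|/5}w(x)$. Hence $\mathcal K*w\le C_0w$.

First take $w=\langle x\rangle^{-p}+\nu$. Then $N=\sup_{\Omega'}|Q|/w$ is finite, $a\le Nw$, and

$$N\le C_0\big(C_1+\eta N+\eta D_p(r_0+2)\big).$$

So $N$ is bounded independently of $\nu$, and $|Q|\le C\langle x\rangle^{-p}$ on $\Omega'$.

Next take $w=w_0+\nu\langle x\rangle^{-p}$. By the first step and the hypothesis,

$$N=\sup_{\Omega'}\frac{|Q|+(\partial_rQ)_+}{w}<\infty .$$

Since $\langle x\rangle^pw$ is nonincreasing, both $a$ and $D_p\langle x\rangle^{-p}$ are at most $Nw$. Hence $N\le C_0(C_1+2\eta N)$, that is, $N\le2C_0C_1$. Letting $\nu\to0$ gives $a(r)+D_p(r)\le Ce^{-4r/5}$.

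Lemma 5 and (3) now give $|e|+|S|\le Ce^{-6r/5}$ on $\Omega'$. For large $r$,

$$4\pi re^rQ(x)=\int\frac r{|x-y|}\,e^{r-|x-y|}S(y)\,dy,$$

and the integrand is bounded by $Cr|x-y|^{-1}e^{-|y|/5}$. The region $|y|>r/2$ contributes $o(1)$. Dominated convergence on the rest gives the asserted asymptotics, uniformly in direction, with

$$A(\omega)=\int e^{\omega\cdot y}S(y)\,dy .$$

The same splitting gives $|\nabla Q|\le\mathcal K*|S|=O(e^{-r}/r)$. Finally, $\rho-1=e-G(Q)=O(e^{-r}/r)$. ∎

**Remark.** A Debye screened distributional solution also exists when $\theta\delta_0$ is replaced by any compactly supported finite signed measure $\mu$. Use $\Phi_\Lambda*\mu$ in the iteration of Section 2, on the order interval $[-\Phi_0*\mu_-,\Phi_0*\mu_+]$, starting from its lower end. For $f=F(H)$ we have $e=0$, so the proof above applies with the terms $D_p$ and $(\partial_rQ)_+$ omitted.

## 5. Proof of Theorem 3

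Take $r_0=0$. The function $u=Q-Q_*$ lies in $W^{2,4}_{\rm loc}(\mathbb R^3)\subset C^1$, tends to $0$ at infinity, and satisfies

$$-\Delta u+cu=e,\qquad c=\int_0^1G'(Q_*+su)\,ds\in[0,\Lambda^2].\tag{9}$$

Since $Q_*$ is decreasing,

$$m(x)\le2\sup_{|y|\ge|x|}|u(y)|,\qquad \partial_rQ\le|\nabla u|.\tag{10}$$

By (5) and continuity of $f$, it suffices in each case to prove $u=0$ and $\tau=0$.

**Step 1: radial potentials and case (c).** Let $Q$ be radial. We claim that $m=0$ wherever $Q\ge0$.

Suppose $Q(r)\ge0$ and $m(r)>0$. Then $Q$ attains a positive maximum over $[r,\infty)$ at some $s>r$. The function $m$ is continuous and $m(s)=0$. The function $\Gamma$ is bounded near $s$, because $Q$ is $C^1$ and bounded on $[r,\infty)$. By (5) and (7),

$$\Delta Q\ge G(Q)-Cm^{1/2}>0\quad\text{near }s .$$

This is impossible at a maximum, and the claim follows.

By (7), $\tau=e=0$ on $\{Q\ge0\}$. This set contains $\{u>0\}$, so comparison in (9) gives $Q\le Q_*$. If $Q\ge0$ everywhere, then $\tau=e=0$ everywhere and $u=0$. This proves (c).

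**Step 2: an a priori bound.** In case (b), integrating $Q'$ from infinity and using Step 1 gives $-\delta\le Q\le Q_*$.

In case (a) we use a virial identity. Since $Q$ is bounded below and tends to $+\infty$ at the origin, the flow is global. The sets

$$\Sigma_j=\{(x,v):H\le j,\ \sup_t|X(t)|\le j\}$$

are compact, invariant and disjoint from $\{x=0\}$. They increase to the trapped set.

The derivative of $\langle x\rangle\,x\cdot v$ along the flow is

$$\langle x\rangle(|v|^2-x\cdot\nabla Q)+(x\cdot v)^2/r .$$

Its integral over $\Sigma_j$ vanishes, because the flow preserves measure. Let $\tau_j(x)$ be the measure of the $v$-section of $\Sigma_j$. The integral of $|v|^2$ over a set of measure $\tau_j$ is at least a constant times $\tau_j^{5/3}$. Hence

$$\int\langle x\rangle\tau_j^{5/3}\le C\delta\int\langle x\rangle^{-1}\tau_j\le C\delta\Big(\int\langle x\rangle\tau_j^{5/3}\Big)^{3/5}\Big(\int\langle x\rangle^{-4}\Big)^{2/5}.$$

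Letting $j\to\infty$ gives $\int\langle x\rangle\tau^{5/3}\le C\delta^{5/2}$. Comparison in (9) and Hölder's inequality now give

$$|u(x)|\le(\Phi_0*|e|)(x)\le C\delta^{3/2}\Big(\int\langle y\rangle^{-3/2}|x-y|^{-5/2}dy\Big)^{2/5}\le C\delta^{3/2}.\tag{11}$$

Recall that $G'(0)=1$ and $Q_*\to0$. In both cases there is therefore $r_2=r_2(F,\theta)\ge5$ such that, for all small $\delta$, we have $c\ge1/2$ on $\{r\ge r_2\}$.

**Step 3: a barrier.** Let $p=3$ in case (a) and $p=2$ in case (b). With $\zeta=(r_2^2+r^2)^{1/2}$,

$$-\Delta\zeta^{-p}=p\,\zeta^{-p-4}\big(3r_2^2-(p-1)r^2\big).$$

This is bounded below by a positive constant for $r\le r_2$, and by $-\zeta^{-p}/4$ everywhere. So there is $c_1=c_1(r_2)>0$ such that $B_\nu=\zeta^{-p}+\nu$ satisfies

$$(-\Delta+c)B_\nu\ge c_1B_\nu\qquad(0<\nu\le1).$$

**Step 4: conclusion.** Put $d=\sup_{x\neq0}\langle x\rangle^p(\partial_rQ)_+\le\delta$ and $\alpha=p/(p-1)>1$. From (5) and (8),

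$$|e|\le\frac{c_1}4\,m+Cd^\alpha\langle x\rangle^{-p}.\tag{12}$$

In case (a) this uses (10), (11) and the smallness of $\delta$. In case (b) it uses a small fixed $\eta$.

Let $N=\sup|u|/B_\nu<\infty$. By (10), $m\le2NB_\nu$. Comparison with a multiple of $B_\nu$ gives $N\le N/2+Cd^\alpha$. Letting $\nu\to0$, we get $|u|\le Cd^\alpha\langle x\rangle^{-p}$.

By (9), (10) and (12), $\Delta u$ obeys the same bound. By the gradient estimate, so does $\nabla u$. Then (10) gives $d\le Cd^\alpha$, with $C=C(F,\theta,M)$. For small $\delta$ this forces $d=0$. Hence $u=0$ and $m=0$, and Lemma 5 gives $\tau=0$. ∎

## 6. Proof of Theorem 4

We bend a one-dimensional phase-space hole, of the kind found in [3], into a large spherical shell. As in [5], the distribution depends on angular momentum, but here only trapped orbits are modified. The angular momentum profile supplies a parameter with which we match the shell to the exterior potential.

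**Step 1: a planar hole.** Take a nonzero $\psi\ge0$ in $C_c^\infty((-\infty,-2))$ and set

$$\Psi(z)=\int_{\mathbb R}\psi(z+w^2/2)\,dw,\qquad P(z)=\frac{z^2}2-\int_z^0\Psi .$$

The function $\Psi\ge0$ vanishes on $[-2,\infty)$, and it and all its derivatives are bounded.

Apply Sard's theorem to $2z^{-2}\int_z^0\Psi$ on $(-\infty,0)$. After multiplying $\psi$ by a suitable positive constant, $1$ is an attained regular value of this function. Then $P$ has a largest negative zero, and that zero is simple.

The solution of

$$q_0''=q_0+\Psi(q_0),\qquad q_0(0)=q_0'(0)=-1,$$

satisfies $(q_0')^2/2=P(q_0)$. It descends to that zero and returns. So there is $T>0$ with $q_0(T)=-1$ and $q_0'(T)=1$. Moreover

$$I:=\int_0^T\Psi(q_0)\,ds>0,$$

since otherwise $q_0=-e^s$.

**Step 2: a matching parameter.** Fix a compact interval $J\subset(0,\infty)$ of positive length on which $F>0$. Choose smooth functions $\varphi^0,\varphi^1$, supported in the interior of $J$, such that $\varphi_t=\varphi^0+t\varphi^1$ satisfies

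$$\int\varphi_t(\lambda)\,d\lambda=1,\qquad\int\lambda\varphi_t(\lambda)\,d\lambda=t\qquad(|t|\le1).$$

These functions are allowed to change sign. For small $\beta>0$, solve on $[0,T]$

$$q''=q+\int\varphi_t(\lambda)\Psi(q-2\beta\lambda s)\,d\lambda,\qquad q(0)=q'(0)=-1.\tag{13}$$

Then $q=q_0+O(\beta)$ in $C^1$, uniformly in $t$. As in Melnikov's method, we compute the change of energy. Taylor expansion gives

$$\frac d{ds}\Big(\frac{(q')^2}2-P(q)\Big)=-2\beta t\,s\,\frac d{ds}\Psi(q_0)+O(\beta^2).$$

Integrating by parts, $\frac12\big(q'(T)^2-q(T)^2\big)=2\beta tI+O(\beta^2)$. Since $q'(T)-q(T)=2+O(\beta)$,

$$q'(T)+q(T)=2\beta tI+O(\beta^2).$$

Fix $\beta$ so small that $2\beta T\max J<1/4$ and

$$
\begin{aligned}
|q(T)+1|&<1/4&&\text{for }|t|\le1,\\
\pm\big(q'(T)+q(T)\big)&>\beta I&&\text{for }t=\pm1.
\end{aligned}\tag{14}
$$

**Step 3: one shell.** For a radius $a$ and an amplitude $\varepsilon$, put

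$$\omega_a(s)=a\Big(1-\frac{a^2}{(a+s)^2}\Big)\in[0,2s].$$

Consider on $[0,T]$ the problem

$$
\begin{gathered}
q''+\frac{2q'}{a+s}=\frac{G(\varepsilon q)}\varepsilon+\frac{a^2}{(a+s)^2}\int\varphi_t(\lambda)\Psi\big(q-\beta\lambda\omega_a(s)\big)\,d\lambda,\\
q(0)=-1,\qquad q'(0)=-\sigma .
\end{gathered}\tag{15}
$$

The right side is uniformly Lipschitz in $q$, and the solution depends continuously on $t$. As $(1/a,\varepsilon,\sigma)\to(0,0,1)$, it converges in $C^1$ to the solution of (13), uniformly in $t$. So there is $\eta_0>0$ such that $q$ is uniformly bounded and satisfies (14) whenever

$$1/a,\ \varepsilon,\ |\sigma-1|\le\eta_0 .$$

For $a\le r\le a+T$ define $Q(r)=\varepsilon q(r-a)$ and

$$\ell=\frac{|x\times v|^2}{2a^2},\qquad h(x,v)=\frac1{2\pi\beta a\sqrt\varepsilon}\;\psi\Big(\frac{H-\ell}\varepsilon\Big)\,\varphi_t\Big(\frac\ell{\beta\varepsilon a}\Big).$$

Set $h=0$ for other values of $r$. In the variables $s=r-a$, $w=v_r/\sqrt\varepsilon$ and $\lambda=\ell/(\beta\varepsilon a)$, after integrating out the angle of $v_\perp$,

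$$\frac{H-\ell}\varepsilon=\frac{w^2}2+q(s)-\beta\lambda\omega_a(s),\qquad dv=2\pi\beta a\,\varepsilon^{3/2}\,\frac{a^2}{r^2}\,dw\,d\lambda .$$

Thus (15) says exactly that

$$\Delta Q=G(Q)+\int h\,dv=1-\int\big(F(H)-h\big)\,dv.\tag{16}$$

Near $s=0$ and $s=T$ we have $q-\beta\lambda\omega_a>-2$ for all $\lambda\in J$. So $h$ vanishes near both boundary spheres. Inside the shell, $h$ is a smooth function of the conserved quantities $H$ and $\ell$. It is therefore a $C^1$ solution of the Vlasov equation on the whole phase space, however $Q$ is continued outside the shell.

**Step 4: positivity.** Take $\varepsilon=Ka^{-k}$. On the support of $h$ we have $H=\beta\varepsilon a\lambda+O(\varepsilon)$, with $\lambda$ in a fixed compact subset of the interior of $J$.

- If $k=1$, choose $K=1/\beta$. For large $a$ we have $H\in J$ on the support of $h$, while $|h|\le Ca^{-1/2}$.
- If $k=2$, then $|h|\le CK^{-1/2}$ with $C$ independent of $K$. Fix $K$ so that $|h|\le F(0)/4$. On the support of $h$ we have $H=O(1/a)$ and $0<|v|\le Ca^{-1/2}$. In particular $F(H)\ge F(0)/2$ there for large $a$.

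In both cases, for large $a$,

$$2|h|\le F(H).\tag{17}$$

**Step 5: the regions between shells.** On an annulus, the equation $\Delta Q=G(Q)$ with constant data on each boundary sphere has a solution, because constants serve as sub- and supersolutions. By comparison, the solution is unique, radial, and bounded in modulus by the largest modulus of the data. It depends continuously on the data in $C^0$, and hence in $C^1$ by the radial equation.

The same holds on $\{r>a\}$ for a datum of modulus at most $1$, with $Q\to0$ at infinity. Here the sub- and supersolutions are $\pm|Q(a)|e^{-c_0(r-a)}$.

We need the slopes at the boundary. Let $a\ge R$ and $0<\varepsilon\le KR^{-k}$. Let $Q$ be a radial solution with $|Q|\le5\varepsilon$ between the radii $a$ and $a\pm R/2$. Then

$$\varepsilon^{-1}\big(Q'(a)\pm Q(a)\big)\to0\quad\text{uniformly as }R\to\infty.\tag{18}$$

To see this, take any sequence of such solutions with $R\to\infty$. The functions $z(s)=Q(a\pm s)/\varepsilon$ are bounded by $5$. By their equation they are bounded in $C^2$ on compact subsets of $[0,\infty)$. A subsequence converges in $C^1_{\rm loc}$ to a bounded solution of $z''=z$ on $[0,\infty)$. Every such solution has $z'(0)+z(0)=0$, which proves (18).

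**Step 6: gluing.** Let $R$ be large, and put $R_j=2^jR$ and $\varepsilon_j=KR_j^{-k}$. We construct $Q$ outwards so that, for $0\le j<n$,

$$Q(R_j)=-\varepsilon_j,\qquad Q'(R_j)=-\sigma_j\varepsilon_j,\qquad|\sigma_j-1|\le\eta_0.\tag{19}$$

On $B_R$ set $Q=Q_*+u$, where

$$\Delta u=G(Q_*+u)-G(Q_*),\qquad u|_{\partial B_R}=-\varepsilon_0-Q_*(R).$$

Since $Q_*$ decays exponentially, $\pm2\varepsilon_0$ are super- and subsolutions. So there is a unique solution, it is radial, and $|u|\le2\varepsilon_0$. Then $|Q|\le3\varepsilon_0$ on $[R/2,R]$, and (18) gives (19) for $j=0$.

Suppose (19) holds for $j$. For each $t\in[-1,1]$, continue $Q$ across $[R_j,R_j+T]$ by Step 3, with $(a,\varepsilon,\sigma)=(R_j,\varepsilon_j,\sigma_j)$. Beyond the shell, use the solution of Step 5 with inner datum $\varepsilon_jq(T)$:

- If $j+1<n$, solve on $[R_j+T,R_{j+1}]$ with outer datum $-\varepsilon_{j+1}$.
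- If $j+1=n$, solve on the exterior domain.

This solution satisfies $|Q|\le\frac54\varepsilon_j\le5\varepsilon_{j+1}$. By (18), the inner derivative minus the outer derivative at $R_j+T$ equals

$$\varepsilon_j\big(q'(T)+q(T)+o(1)\big),$$

where $o(1)\to0$ as $R\to\infty$, uniformly in $j$ and $t$. This mismatch is continuous in $t$, and by (14) it has opposite signs at $t=\pm1$. Choose $t=t_j$ at which it vanishes, and let $h_j$ be the corresponding function from Step 3.

If $j+1<n$, then (18) at $R_{j+1}$ gives (19) for $j+1$. The largeness required of $R$ does not depend on $j$ or $n$, so the induction closes.

**Step 7: verification.** Set

$$f=F(H)-\sum_{0\le j<n}h_j .$$

The shells are disjoint, and $Q$ is $C^1$ across every interface. So the Vlasov and Poisson equations hold, by Step 3 and (16). By (17), $0\le f\le2\sup F$. Continuity of $f$ and the conditions on $\rho$ follow as for $f_*$.

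At infinity, $F(H)\to f_0$ uniformly. If $k=1$, then $\sup|h_j|\to0$. If $k=2$, then $h_j$ is supported in $0<|v|\le CR_j^{-1/2}$. In both cases the boundary condition holds for every $v$, and uniformly on compact subsets of $\{v\ne0\}$. Thus $(f,Q)$ is a stationary state.

By construction, $|Q-Q_*|+|\Delta(Q-Q_*)|\le C(R+r)^{-k}$ on $\mathbb R^3$. The gradient estimate and (19) give (2).

For $n=\infty$, (2) rules out Debye screening. For finite $n$, Step 5 and the gradient estimate show that $Q$ and $\nabla Q$ decay exponentially, so Theorem 2 applies.

By (19), $R$ is a simple zero of $r\mapsto Q(r)+Kr^{-k}$. A given potential therefore arises from at most countably many values of $R$. Varying $R$ gives uncountably many potentials.

The function $f$ above is rotation invariant. To break the symmetry we use Lynden-Bell's device of reversing orbits [8]. With $L=x\times v$, replace $h_j$ by $(1+L_3/|L|)\,h_j$. The vector $L$ is conserved and does not vanish on the support of $h_j$, so the Vlasov equation still holds. The added term is odd in $v$, so $\rho$ and $Q$ are unchanged. By (17), we still have $0\le f\le2\sup F$. Finally, the $h_j$ do not all vanish, since otherwise comparison would give $Q=Q_*$. So the new state is not rotation invariant. ∎
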